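\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\B{\mathcal B}
\def\HH{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Aggregation with critical quadratic diffusion]{Large time behavior for an aggregation equation with critical quadratic diffusion and general kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of the nonnegative solutions of $u_t+\dv\big(u\nabla(J*u-u)\big)=0$ in $\R^N$, where $J$ is an even probability density. This is the critical case of the aggregation equation with quadratic diffusion, in which attraction and diffusion cancel to leading order. If $J$ has finite variance, we prove that every solution with finite energy and second moment spreads like $t^{1/(N+4)}$ and converges, after rescaling, to a profile $c(\lambda^2-y\cdot Qy)_+^2$. If $J$ lies in the domain of attraction of a stable law of index $2s<2$, whose exponent is positive and $C^1$ away from the origin, the profile is $c(\lambda^2-y\cdot Qy)_+^{1+s}$. The kernel need not be smooth, monotone or radial, and the limiting support is always an ellipsoid. The proof rests on a uniqueness theorem for the self-similar profiles of anisotropic thin film equations of order $2+2s$.
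\end{abstract}

\maketitle

\section{Introduction}

Consider the aggregation equation with quadratic diffusion
\begin{equation}\label{problem}
\begin{cases}
u_t+\dv\big(u\nabla(J*u-u)\big)=0&\mbox{in }\R^N\times(0,\infty),\\
u(x,0)=u_0(x)&\mbox{in }\R^N,
\end{cases}
\end{equation}
in which $J$ is an even probability density, and $u_0\ge0$ belongs to $L^2(\R^N)$ and has finite mass $M>0$ and finite second moment.

This is the case $a=1$ of the equation $u_t=\frac a2\Delta u^2-\dv(u\nabla J*u)$. It describes a population whose members avoid crowding at short distances and attract each other through the potential $J$ (see \cite{BCM}). It also appears as a nonlocal Cahn--Hilliard equation with degenerate mobility \cite{ES}.

The value $a=1$ is a threshold. For smooth, radially decreasing kernels there are nontrivial steady states if $a<1$, and there are none if $a\ge1$ \cite{B,BDF}. Solutions are therefore expected to spread when $a\ge1$. Di Francesco and Jaafra \cite{DJ} proved that in this range they tend to zero almost everywhere, if $N=1$ and $J\in W^{2,\infty}$ decreases with $|x|$. Their result gives neither a rate nor a profile. Our aim is to find both at the threshold, in every dimension.

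At the threshold the answer cannot come from the porous medium equation, because on long waves the attraction cancels the diffusion. What is left depends on the tail of $J$. For the linear equation $u_t=J*u-u$ this dependence is described by the central limit theorem and its stable versions (see \cite{ChChR}). They suggest replacing $u-J*u$ by $Lu$, where $-L$ generates a Gaussian or stable process. This leads to
\begin{equation}\label{limit}
U_t=\dv(U\nabla LU).
\end{equation}

For $L=-\Delta$, \eqref{limit} is the thin film equation with linear mobility. Convergence to its source-type solution \cite{SH} was proved in \cite{CT} for $N=1$ and in \cite{MMS} for all $N$. For $L=(-\Delta)^s$, Segatti and V\'azquez \cite{SV} found an explicit self-similar solution, related it to an obstacle problem, and proved convergence under additional assumptions. Delgadino and Vaughan \cite{DV} obtained uniqueness of the profile, in a class of regular functions, by continuous Steiner symmetrization. The passage from the nonlocal equation to a local one was justified by Elbar and Skrzeczkowski \cite{ES} on the torus, for smooth kernels and bounded time intervals.

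Two things are needed to pass from this picture to a theorem about \eqref{problem}. The first is compactness. We work with a family of rescalings $u^k$, each solving its own nonlocal equation, as is done in \cite{TW} for a semilinear problem. Here there is no comparison principle, and $J$ has no regularity. We use instead the dissipation of $\int u\log u$, which is a standard tool for thin films \cite{BF} and for nonlocal approximations of diffusion \cite{LM}. We show that the amount dissipated between times $t$ and $2t$ is bounded independently of $t$.

The second is the identification of the limit. If $J$ is not radial, $L$ is in general anisotropic. A linear change of variables does not help, even when $L$ has order two, since it moves the anisotropy into the mobility. Arguments based on rotational symmetry are then unavailable. We observe that, if $V$ is a self-similar profile and $L$ has order $2s$, then
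$$
L\big(2sV-y\cdot\nabla V\big)=|y|^2\qquad\mbox{in }\{V>0\}.
$$
The unknown Lagrange multipliers, one for each component of $\{V>0\}$, do not appear in this equation. By the maximum principle $\{V>0\}$ is star-shaped (this use of dilations is classical, see \cite{K}). From this we deduce that $V$ solves an obstacle problem, and hence that it is unique. The argument works in $H^{1+s}$, which is the regularity that the entropy provides.

The profile turns out to be explicit and supported on an ellipsoid, whatever the anisotropy. Ellipsoids are known to minimize anisotropic interaction energies of Riesz type, and our computation of the profile by superposition of one-dimensional operators is in the spirit of \cite{CS}. See \cite{CGPS} for the corresponding porous medium flow.

\medskip

\noindent{\bf Notation.} We write $\hat v(\xi)=\int e^{-ix\cdot\xi}v\,dx$, and integrals in Fourier variables include the factor $(2\pi)^{-N}$. The symbol of $v\mapsto v-J*v$ is
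$$
m(\xi)=\int J(x)\big(1-\cos(x\cdot\xi)\big)\,dx.
$$
For a continuous even symbol $b\ge0$ we put
$$
E_b(v)=\frac12\int b\,|\hat v|^2\,d\xi,\qquad D_b(v)=\int|\xi|^2b\,|\hat v|^2\,d\xi.
$$
Finally, $M_2(v)=\int|x|^2v\,dx$ and $H(v)=\int v\log v\,dx$.

\medskip

\noindent{\bf Conditions on $J$}
\begin{enumerate}
\item[{\bf (J1)}] There is a function $T>0$ such that, locally uniformly in $\xi$,
$$
T(k)\,m(\xi/k)\to\Psi(\xi)=\int_{S^{N-1}}|\theta\cdot\xi|^{2s}\,d\mu(\theta)\qquad\mbox{as }k\to\infty.
$$
Here $0<s\le1$, $\mu$ is a finite nonnegative measure, and $\Psi(\xi)>0$ for $\xi\ne0$.

\item[{\bf (J2)}] $\Psi\in C^1(\R^N\setminus\{0\})$.
\end{enumerate}

\begin{rem}
Condition {\bf (J1)} says that $J$ is in the domain of attraction of a nondegenerate Gaussian or symmetric stable law. Condition {\bf (J2)} is automatic if $s>1/2$, if $N=1$, or if $\mu$ has a bounded density.
\end{rem}

We set
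$$
L=\Psi(D),\qquad\gamma=N+2+2s,\qquad f(k)=k^{N+2}T(k).
$$
By {\bf (J1)}, $T(k)\sim\Psi(e_1)/m(e_1/k)$, so $f$ varies regularly with index $\gamma$. After replacing $T$ by an equivalent function, we may assume that $f$ is continuous and increasing. Its inverse then varies regularly with index $1/\gamma$ (see \cite{BGT}). The length scale of the solution at time $t$ will be
\begin{equation}\label{ell}
\ell(t)=f^{-1}(\gamma Mt).
\end{equation}

\noindent{\bf Examples.} Below, $g\ge0$ is a bounded function on $S^{N-1}$ with positive integral.
\begin{enumerate}
\item[{\bf Ex. 1}] If $M_2(J)<\infty$, then $s=1$, $T(k)=k^2$, $\Psi(\xi)=\frac12\int(x\cdot\xi)^2J\,dx$ and
$$\ell(t)=(\gamma Mt)^{1/(N+4)}.$$

\item[{\bf Ex. 2}] If $|x|^{N+2s}J(x)-g(x/|x|)\to0$ at infinity, with $0<s<1$, then $T(k)=k^{2s}$ and
$$d\mu=\Big(\int_0^\infty\frac{1-\cos r}{r^{1+2s}}\,dr\Big)g\,d\theta,\qquad\ell(t)=(\gamma Mt)^{1/(N+2+2s)}.$$

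\item[{\bf Ex. 3}] If $|x|^{N+2}J(x)-g(x/|x|)\to0$ at infinity, then $s=1$, $T(k)=k^2/\log k$ and
$$d\mu=\tfrac12g\,d\theta,\qquad\ell(t)\sim(Mt\log t)^{1/(N+4)}.$$
\end{enumerate}

\medskip

Section 2 contains the definition and construction of weak solutions, and their scale invariant bounds. In Section 3 we prove that \eqref{limit} has exactly one self-similar profile of unit mass, and we compute it. In Section 4 we show that the rescaled solutions converge to the corresponding self-similar solution. The main theorems are stated and proved in Section 5.

If $u$ has mass $M$, then $M^{-1}u(x,t/M)$ is a solution of mass one. We take $M=1$ until Section 5.

\section{Weak solutions and first asymptotic estimates}

In this section we bound the energy, the second moment and the entropy dissipation at their natural scales.

A \emph{weak solution} of \eqref{problem} is a narrowly continuous curve of probability densities, with $u(0)=u_0$ and $u\in L^2_{\rm loc}([0,\infty);H^1)$, that satisfies the equation in distributions, together with
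\begin{equation}\label{energy}
E_m(u(t_2))+\int_{t_1}^{t_2}\!\!\int u\,|\nabla(u-J*u)|^2\le E_m(u(t_1))
\end{equation}
for $t_1=0$ and almost every $t_1>0$, and for all $t_2>t_1$. Our results apply to every weak solution, so uniqueness plays no role.

We also need a notion that covers \eqref{limit}, where $\nabla LU$ need not be a function. If $v\in H^1$ and $b(D)v\in L^2$, let
$$
\Lambda_b(v;\zeta)=-\int b(D)v\,\dv(v\zeta)\,dx.
$$
A \emph{solution with symbol $b$} on an interval $I$ is a narrowly continuous curve $u$ of probability densities, together with a vector field $w$, such that:
\begin{enumerate}
\item[(i)] $u_t=\dv(uw)$ in distributions;
\item[(ii)] for a.e. $t$ we have $u\in H^1$, $b(D)u\in L^2$ and $\int uw\cdot\zeta=\Lambda_b(u;\zeta)$ for all Schwartz fields $\zeta$;
\item[(iii)] $E_b(u(t_2))+\int_{t_1}^{t_2}\!\int u|w|^2\le E_b(u(t_1))<\infty$ for a.e. $t_1$ and all $t_2>t_1$.
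\end{enumerate}

We recall some facts about the continuity equation (see \cite[Theorems 5.4.4 and 8.3.1]{AGS}). Under (i), the quadratic Wasserstein distance satisfies
\begin{equation}\label{W2}
\big|M_2(u(t_2))^{1/2}-M_2(u(t_1))^{1/2}\big|\le W_2(u(t_1),u(t_2))\le\Big((t_2-t_1)\int_{t_1}^{t_2}\!\!\int u|w|^2\Big)^{1/2},
\end{equation}
and $\frac d{dt}M_2(u)=-2\int u\,x\cdot w$. If $u_k\to u$ narrowly and $\iint u_k|w_k|^2$ is bounded, then along a subsequence $u_kw_k\rightharpoonup uw$, with $\iint u|w|^2\le\liminf\iint u_k|w_k|^2$. We will also use that, by Jensen's inequality, every probability density satisfies
\begin{equation}\label{H}
-C_N-\frac N2\log M_2(v)\le H(v)\le\log\|v\|_2^2.
\end{equation}

The following lemma will serve both for existence and for the rescaled problem.

\begin{lema}\label{stability}
Let $b_k\to b$ locally uniformly, with $c\le b(\xi)\le C|\xi|^2$ for $|\xi|\ge1$. Assume that for each $\rho>0$,
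\begin{equation}\label{slow}
b_k(\xi)\le C_\rho\,b_k(\eta)\qquad\mbox{if }|\xi|,|\eta|\ge1,\ |\xi-\eta|\le\rho.
\end{equation}
Let $(u_k,w_k)$ be solutions with symbol $b_k$ on $I$. Assume that for each compact $I'\subset I$,
$$
\limsup_{k\to\infty}\Big\{\sup_{I'}\big(E_{b_k}(u_k)+M_2(u_k)\big)+\int_{I'}\!\int u_k|w_k|^2+\int_{I'}D_{b_k}(u_k)\Big\}<\infty.
$$
Then, along a subsequence, $u_k(t)\to u(t)$ narrowly for every $t$, where $u$ is a solution with symbol $b$. Moreover, $E_{b_k}(u_k(t))\to E_b(u(t))$ for a.e. $t$.
\end{lema}

\begin{proof}
Tightness, \eqref{W2} and the Arzel\`a--Ascoli theorem give a narrowly continuous limit $u$. Thus $\hat u_k(t)\to\hat u(t)$ locally uniformly, and $|\hat u_k|\le1$. By Fatou's lemma the bounds on $E$, $M_2$ and $\int D$ pass to the limit. The assumptions on $b$ then give $u(t)\in L^2$ for all $t$, and $u(t)\in H^1$, $b(D)u(t)\in L^2$ for a.e. $t$.

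The frequencies $|\xi|>R$ contribute at most $R^{-2}D_{b_k}(u_k)$ to $E_{b_k}(u_k)$. Hence the energies converge in $L^1_{\rm loc}(I)$, and a.e. along a subsequence.

Now let $\hat\zeta\in C_c^\infty(B_\rho)$. We have
$$
\Lambda_{b_k}(u_k;\zeta)=\int b_k\,\hat u_k\;i\xi\cdot\overline{\hat\zeta*\hat u_k}\,d\xi.
$$
By \eqref{slow} and Young's inequality, the part of this integral where $|\xi|>R>\rho+1$ is bounded by
$$
C_\zeta\,D_{b_k}(u_k)^{1/2}\Big(\int_{|\eta|>R-\rho}b_k|\hat u_k|^2\,d\eta\Big)^{1/2}\le\frac{C_\zeta}{R-\rho}\,D_{b_k}(u_k).
$$
The same bound holds for $u$. Therefore $\Lambda_{b_k}(u_k;\zeta)\to\Lambda_b(u;\zeta)$ in $L^1_{\rm loc}(I)$.

Let $uw$ be a weak limit of $u_kw_k$. Then (i) holds, and (ii) holds for a countable family of fields that is dense in the Schwartz class, hence for all Schwartz fields. Finally, (iii) follows from the convergence of the energy at $t_1$ and lower semicontinuity of the left hand side.
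\end{proof}

Since $J\in L^1$, the symbol $m$ is continuous, positive away from the origin, and tends to $1$ at infinity. In particular,
\begin{equation}\label{mpos}
\inf_{|\xi|\ge r}m(\xi)>0\qquad\mbox{for every }r>0.
\end{equation}

\begin{prop}
Problem \eqref{problem} has a weak solution.
\end{prop}

\begin{proof}
Let $b_k=m(\xi)(1+|\xi|^2/k^2)^{-N-2}$. These symbols satisfy \eqref{slow}, and their kernels have bounded continuous derivatives up to order three. Take probability densities $u_{0,k}\in C_c^\infty$ converging to $u_0$ in $L^2$, with bounded second moments. The method of characteristics gives a global, compactly supported $C^1$ solution of $\partial_tu_k=\dv(u_kw_k)$, $w_k=\nabla b_k(D)u_k$. It satisfies
$$
\frac d{dt}E_{b_k}(u_k)=-\int u_k|w_k|^2,\qquad\frac d{dt}H(u_k)=-D_{b_k}(u_k).
$$
By \eqref{W2} and \eqref{H}, Lemma \ref{stability} applies on $[0,\infty)$ with $b=m$. The limit lies in $L^2_{\rm loc}([0,\infty);H^1)$ by \eqref{mpos}, and (ii) gives $uw=u\nabla(u-J*u)$. Since $E_{b_k}(u_{0,k})\to E_m(u_0)$, \eqref{energy} also holds for $t_1=0$.
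\end{proof}

From now on $u$ is any weak solution. The entropy balance does not have to be assumed.

\begin{lema}\label{entropy}
For $0\le t_1<t_2$ we have $\displaystyle H(u(t_1))-H(u(t_2))=\int_{t_1}^{t_2}D_m(u)\,dt$.
\end{lema}

\begin{proof}
By \eqref{energy}, \eqref{mpos} and \eqref{W2}, $u(t)\in L^2$ and $M_2(u(t))<\infty$ for all $t$. Let $p=u-J*u$ and $\beta(r)=\int_0^r(1+\log(r'+\delta))\,dr'$. Denote mollification in $x$ by a subscript $\rho$. Then
$$
\int\beta(u_\rho(t_1))-\int\beta(u_\rho(t_2))=\int_{t_1}^{t_2}\!\!\int\frac{\nabla u_\rho\cdot(u\nabla p)_\rho}{u_\rho+\delta}.
$$
Since $|(u\nabla p)_\rho|^2\le u_\rho\,(u|\nabla p|^2)_\rho$, the integrand is bounded by $\delta^{-1/2}|\nabla u_\rho|\,(u|\nabla p|^2)_\rho^{1/2}$. This majorant converges in $L^1$ as $\rho\to0$, so we may remove the subscripts.

Now let $\delta\to0$. We use monotone convergence on the left and dominated convergence on the right. As $\nabla u=0$ a.e. on $\{u=0\}$, the right hand side tends to $\iint\nabla u\cdot\nabla p=\int D_m(u)\,dt$.
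\end{proof}

We introduce the rescalings
$$
u^k(x,t)=k^Nu(kx,f(k)t),\qquad m_k(\xi)=T(k)\,m(\xi/k).
$$
Then $u^k$ is a solution with symbol $m_k$, and
\begin{equation}\label{scaling}
\begin{gathered}
E_{m_k}(u^k(t))=\frac{f(k)}{k^2}E_m\big(u(f(k)t)\big),\qquad M_2(u^k(t))=\frac1{k^2}M_2\big(u(f(k)t)\big),\\
\int_{t_1}^{t_2}D_{m_k}(u^k)\,dt=\int_{f(k)t_1}^{f(k)t_2}D_m(u)\,dt=H(u^k(t_1))-H(u^k(t_2)).
\end{gathered}
\end{equation}

\begin{lema}\label{symbols}
There is $c>0$ such that, for each $R\ge1$ and all $k\ge k_0(R)$,
$$
m_k(\xi)\ge cR^{2s}\qquad\mbox{if }|\xi|\ge R.
$$
Moreover, the symbols $m_k$ satisfy \eqref{slow} for large $k$.
\end{lema}

\begin{proof}
By {\bf (J1)}, $m(2\eta)/m(\eta)\to4^s$ as $\eta\to0$. Hence $m(2\eta)\ge m(\eta)$ for $|\eta|\le r_0$. If $R\le|\xi|\le kr_0$, we halve $\xi$ until it reaches the annulus $R\le|\xi|\le2R$. This does not increase $m_k$, and $m_k\to\Psi$ uniformly on the annulus. If $|\xi|\ge kr_0$, then $m_k(\xi)\ge cT(k)\to\infty$ by \eqref{mpos}.

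The second claim follows from the first one with $R=1$ and the elementary inequality $m_k(\xi)\le2m_k(\eta)+2m_k(\xi-\eta)$.
\end{proof}

Outside a null set of times $E_m(u(t))$ is nonincreasing. Let $\bar E$ be its nonincreasing, left continuous version. By \eqref{energy}, for every $t>0$, $\bar E(t)$ bounds both $E_m(u(t))$ and the dissipation integral in \eqref{energy} over $(t,\infty)$.

\begin{teo}\label{bounds}
There is a constant $C$ such that, for all large $t$,
$$
\bar E(t)\le C\,\frac{f^{-1}(t)^2}t,\qquad M_2(u(t))\le Cf^{-1}(t)^2,\qquad\int_t^{2t}D_m(u)\,dt'\le C.
$$
\end{teo}

\begin{proof}
For large $j$ let $k_j=f^{-1}(2^j)$. Since $k_{j+1}/k_j\to2^{1/\gamma}$, we have $k_j/k_{j+1}\le\vartheta$ for some $\vartheta<1$. Put
$$
e_j=2^jk_j^{-2}\bar E(2^j),\qquad r_j=k_j^{-1}M_2(u(2^j))^{1/2},
$$
and consider $u^k$, with $k=k_j$, on the time interval $[1,2]$.

By \eqref{W2}, $M_2(u^k)^{1/2}\le r_j+\sqrt{e_j}$ on this interval. In particular,
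$$
r_{j+1}\le\vartheta\,(r_j+\sqrt{e_j}).
$$
By Lemma \ref{symbols} and the bound $|\hat u^k|\le1$, we have $\|u^k(1)\|_2^2\le C(1+e_j)$. Hence \eqref{scaling} and \eqref{H} give
\begin{equation}\label{logD}
\int_1^2D_{m_k}(u^k)\,dt\le C\log(2+e_j+r_j).
\end{equation}
Splitting the frequencies at $|\xi|=1$ shows that $E_{m_k}(u^k)\le C+D_{m_k}(u^k)$. By the monotonicity of $\bar E$,
$$
e_{j+1}\le2\int_1^2E_{m_k}(u^k)\,dt\le C\log(2+e_j+r_j).
$$
Thus $x_j=e_j+r_j$ satisfies $x_{j+1}\le\vartheta x_j+\sqrt{x_j}+C\log(2+x_j)$, and so it is bounded. The three estimates follow for $2^j\le t\le2^{j+1}$, the last one from \eqref{logD} on two consecutive intervals.
\end{proof}

\section{The self-similar profile}

This section concerns only the operator $L$. We write $E=E_\Psi$, $\Lambda=\Lambda_\Psi$ and
$$
F(v)=E(v)+\tfrac12M_2(v).
$$
We call $V$ a \emph{profile} if it is a probability density in $H^{1+s}(\R^N)$, with $M_2(V)<\infty$, such that
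\begin{equation}\label{profile}
\int q\,\dv(V\zeta)\,dy=0\quad\mbox{for all }\zeta\in C_c^\infty,\qquad\mbox{where }q=LV+\tfrac12|y|^2.
\end{equation}
Note that $LV\in L^2$, because $2s\le1+s$. An equivalent form of \eqref{profile} is $\Lambda(V;\zeta)+\int Vy\cdot\zeta=0$ for all Schwartz fields $\zeta$. We do not assume that $V$ is continuous or compactly supported.

Let $\B(\varphi,\psi)=\int\Psi\hat\varphi\overline{\hat\psi}\,d\xi$ on $H^s$. The quadratic form $\B(\varphi,\varphi)$ equals $\iint(\theta\cdot\nabla\varphi)^2\,d\mu\,dy$ if $s=1$. If $s<1$, it is a positive multiple of
$$
\iiint\frac{(\varphi(y+r\theta)-\varphi(y))^2}{|r|^{1+2s}}\,dr\,d\mu(\theta)\,dy.
$$
In both cases,
\begin{equation}\label{markov}
\B(\varphi,\psi)\le0\quad\mbox{if }\varphi,\psi\ge0\mbox{ and }\varphi\psi=0,\qquad\mbox{so that}\qquad\B(\varphi,\varphi^+)\ge\B(\varphi^+,\varphi^+).
\end{equation}

We begin with a localized form of the homogeneity of $L$. Fix a real function $\phi$ with $\hat\phi\in C_c^\infty$ and $\phi(0)=1$, and let $Y_R(y)=y\,\phi(y/R)$ for $R\ge1$.

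\begin{lema}\label{commutator}
If $v\in H^{1+s}$, then as $R\to\infty$,
$$
K_Rv:=L(Y_R\cdot\nabla v)-Y_R\cdot\nabla Lv\to2sLv\quad\mbox{in }L^2,\qquad\Lambda(v;Y_R)\to-(\gamma-2)E(v).
$$
\end{lema}

\begin{proof}
We have
$$
\widehat{K_Rv}(\xi)=\int R\big(\Psi(\xi)-\Psi(\xi-h/R)\big)\,i(\xi-h/R)\cdot\hat Y_1(h)\,\hat v(\xi-h/R)\,dh.
$$
Distinguishing the cases $|h|\le|\eta|/2$ and $|h|>|\eta|/2$, we get from {\bf (J2)} and homogeneity that
$$
|\Psi(\eta+h)-\Psi(\eta)|\,|\eta|\le C|h|\,(|\eta|+|h|)^{2s}.
$$
So the operators $K_R$ are uniformly bounded from $H^{2s}$ to $L^2$. By density, it suffices to prove the first claim when $\hat v\in C_c^\infty(\R^N\setminus\{0\})$. In that case the functions $\widehat{K_Rv}$ are supported in a fixed compact set. Since $\nabla Y_1(0)$ is the identity, they converge uniformly to $(\xi\cdot\nabla\Psi)\hat v=2s\Psi\hat v$.

For the second claim, the symmetry of $L$ gives $\int Lv\,Y_R\cdot\nabla v=\int vK_Rv+\Lambda(v;Y_R)$. Inserting this in the definition of $\Lambda$, we find
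$$
2\Lambda(v;Y_R)=-\int vK_Rv-\int vLv\,\dv Y_R\to-(2s+N)\int vLv.\qedhere
$$
\end{proof}

Let $V$ be a profile. Formally, $L\partial_jV=-y_j$ in $\{V>0\}$, and $\partial_jV=0$ elsewhere. To make this precise, let $\HH$ be the closure in $H^s$ of
$$
\{\varphi\in H^s:\ |\varphi|\le CV\mbox{ for some constant }C\},
$$
and let $\HH_c$ consist of the elements of $\HH$ with compact support. The space $\HH$ is weakly closed, so it contains the $L^2$ limit of any of its bounded sequences. It follows that $\HH$ is stable under $\varphi\mapsto\varphi^\pm$ and under multiplication by bounded Lipschitz functions. For the same reason, $\min(\psi,\varphi^+)\in\HH_c$ if $\varphi\in\HH$ and $0\le\psi\in C_c^\infty$.

\begin{lema}\label{testing}
The functions $\partial_jV$ and $W=2sV-y\cdot\nabla V$ belong to $\HH$. For all $\varphi\in\HH_c$,
\begin{equation}\label{linear}
\B(\partial_jV,\varphi)=-\int y_j\varphi,\qquad\B(W,\varphi)=\int|y|^2\varphi.
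\end{equation}
Moreover, $LW=|y|^2-y\cdot\nabla q$ in the sense of distributions in $\R^N$.
\end{lema}

\begin{proof}
For $h>0$, the functions $(V-V(\cdot\pm he_j))^+/h$ are at most $V/h$. As $h\to0$ they stay bounded in $H^s$ and converge in $L^2$ to $(\partial_jV)^\mp$. Thus $\partial_jV\in\HH$.

Equation \eqref{profile} says that $Vq\in W^{1,1}_{\rm loc}$ and
\begin{equation}\label{Vq}
\nabla(Vq)=q\nabla V.
\end{equation}
Let $\chi\in C^1$ vanish near $0$ and equal $1$ on $[\delta,\infty)$. Let $\beta\in C^1$ have a compactly supported derivative. The function $(a,b)\mapsto\chi(a)\beta(b/a)$ is $C^1$ with bounded gradient. We apply the chain rule to it at $(V,Vq)$. By \eqref{Vq} the terms containing $\beta'$ cancel, and $\nabla(\chi(V)\beta(q))=\beta(q)\nabla\chi(V)$. Letting $\beta$ tend to the identity, we obtain
\begin{equation}\label{chiq}
\nabla\big(\chi(V)q\big)=q\,\nabla\chi(V).
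\end{equation}
This is the first identity in \eqref{linear} for $\varphi=\chi(V)\psi$, $\psi\in C_c^\infty$.

Next, let $\varphi\in H^s$ be bounded, compactly supported, and zero on $\{V\le\delta\}$. Take for $\psi$ the mollifications of $\varphi$. The products $\chi(V)\psi$ converge to $\varphi$ in $L^2$, and they are bounded in $H^s$ because $H^s\cap L^\infty$ is an algebra. So the identity holds for $\varphi$. By means of the truncations $\operatorname{sign}(\varphi)\min\{(|\varphi|-\ep)^+,1/\ep\}$, it extends to all compactly supported $\varphi\in H^s$ with $|\varphi|\le CV$. By density and a fixed cutoff, it holds in $\HH_c$. Cutting off once more, it holds for the product of an element of $\HH$ and a Schwartz function.

Now let $W_R=2sV-Y_R\cdot\nabla V\in\HH$. Then $LW_R=\rho_R-Y_R\cdot\nabla LV$, where $\rho_R=2sLV-K_RV\to0$ in $L^2$. Therefore,
\begin{equation}\label{WR}
\B(W_R,\varphi)=\int\rho_R\,\varphi+\int(y\cdot Y_R)\,\varphi\qquad\mbox{for all }\varphi\in\HH.
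\end{equation}
We take $\varphi=W_R$. An integration by parts gives $\big|\int(y\cdot Y_R)W_R\big|\le CM_2(V)$. Also $|\hat W_R|\le C$ in the unit ball, since $W_R=(2s+\dv Y_R)V-\dv(Y_RV)$. Hence
$$
\|W_R\|_{H^s}^2\le C\big(1+\B(W_R,W_R)\big)\le C\big(1+\|W_R\|_2\big).
$$
So $W_R$ is bounded in $H^s$, and its weak limit $W$ belongs to $\HH$. Letting $R\to\infty$ in \eqref{WR} and in the formula for $LW_R$ proves the remaining statements.
\end{proof}

We will use the following versions of Kato's inequality and of the maximum principle.

\begin{lema}\label{kato}
Let $Z\in\HH$ and let $g$ be continuous. Assume that $\B(Z,\varphi)=\int g\varphi$ for all $\varphi\in\HH_c$. Then $LZ^+\le g^+$ in the sense of distributions in $\R^N$. If in addition $g\le0$ outside a ball, then
\begin{equation}\label{maxpr}
\B(Z^+,Z^+)+\int g^-Z^+\le\int g^+Z^+.
\end{equation}
\end{lema}

\begin{proof}
Let $0\le\psi\in C_c^\infty$. Write $\psi=\varphi+h^+$, where $\varphi=\min(\psi,Z^+/\ep)\in\HH_c$ and $h=\psi-Z^+/\ep$. By \eqref{markov},
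$$
\B(Z^+,\varphi)\le\B(Z,\varphi)\le\int g^+\psi,
$$
and
$$
\B(Z^+,h^+)=\ep\B(\psi-h,h^+)\le\ep\big(\B(\psi,h^+)-\B(h^+,h^+)\big)\le\frac\ep4\B(\psi,\psi).
$$
We add these inequalities and let $\ep\to0$. To prove \eqref{maxpr}, test the equation with $Z^+$ times cutoffs that increase to one, and use \eqref{markov} and monotone convergence.
\end{proof}

We come to the central result of this section.

\begin{teo}\label{rigidity}
Let $V$ be a profile. There is a constant $c$ such that
\begin{equation}\label{obstacle}
q\ge c\quad\mbox{a.e. in }\R^N,\qquad q=c\quad\mbox{a.e. in }\{V>0\}.
\end{equation}
Consequently, $V$ is the only minimizer of $F$ among probability densities. In particular, there is at most one profile.
\end{teo}

\begin{proof}
\noindent{\tt Step 1}: Monotonicity along rays.

Inequality \eqref{maxpr} with $Z=-W$ and $g=-|y|^2$ gives $W\ge0$. The first part of Lemma \ref{kato}, with $Z=W$, then gives $LW\le|y|^2$. By Lemma \ref{testing}, this means that $y\cdot\nabla q\ge0$. Thus, for a.e. $\omega\in S^{N-1}$ and outside a null set of radii,
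\begin{equation}\label{rays}
r^{-2s}V(r\omega)\ \mbox{ is nonincreasing},\qquad q(r\omega)\ \mbox{ is nondecreasing}.
\end{equation}

\noindent{\tt Step 2}: A gradient estimate.

Let $|e|=1$ and $0<\ep\le1/2$. By \eqref{linear}, Lemma \ref{kato} applies to
$$
Z=e\cdot\nabla V-W/\ep,\qquad g=-e\cdot y-|y|^2/\ep.
$$
Here $g^+\le\ep\mathbf 1_{B_\ep}$, and $g^-\ge1$ for $|y|\ge1$. So \eqref{maxpr} yields
\begin{equation}\label{Zenergy}
\B(Z^+,Z^+)+\int_{|y|>1}Z^+\le C\ep^{1+N/2}\|Z^+\|_2.
\end{equation}
Splitting the frequencies at $|\xi|=r$, we have
$$
\|Z^+\|_2\le Cr^{-s}\B(Z^+,Z^+)^{1/2}+Cr^{N/2}\Big(\|Z^+\|_2+\int_{|y|>1}Z^+\Big).
$$
We fix $r$ so small that the term $\|Z^+\|_2$ on the right is absorbed. Then \eqref{Zenergy} gives $\|Z^+\|_2\le C\ep^{1+N/2}$ for small $\ep$.

The kernel $p_t$ of $e^{-tL}$ is a probability density bounded by $Ct^{-N/(2s)}$. Since $LZ^+\le\ep\mathbf 1_{B_\ep}$,
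$$
Z^+=p_1*Z^++\int_0^1p_t*LZ^+\,dt\le C\ep^{1+N/2}+\ep\int_0^1\min\big\{1,C\ep^Nt^{-N/(2s)}\big\}\,dt.
$$
The right hand side is $o(\ep)$ and does not depend on $y$ or $e$. Letting $e$ run through a countable dense set, we conclude that
\begin{equation}\label{gradient}
|\nabla V|\le W/\ep+o(\ep)\qquad\mbox{a.e. in }\R^N.
\end{equation}

\noindent{\tt Step 3}: $V$ is continuous and positive near the origin.

In $B_{\ep/2}$ we have $W\le2V+\frac\ep2|\nabla V|$. Hence \eqref{gradient} gives
$$
|\nabla V|\le\frac4\ep(V+\kappa_\ep)\quad\mbox{in }B_{\ep/2},\qquad\mbox{with }0<\kappa_\ep=o(\ep^2).
$$
Thus $\log(V+\kappa_\ep)$ is Lipschitz in this ball, with constant $4/\ep$. In particular $V$ is continuous there, and
$$
\sup_{B_{\ep/2}}V\le e^2\big(V(0)+\kappa_\ep\big).
$$
If $V(0)=0$, then $V(y)=o(|y|^2)$, and so $r^{-2s}V(r\omega)\to0$ as $r\to0$. By \eqref{rays} this forces $V\equiv0$, which is impossible. Hence $V(0)>0$.

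\noindent{\tt Step 4}: Conclusion.

By Step 3 and \eqref{chiq}, $q$ equals a constant $c$ near the origin. By \eqref{rays}, $q\ge c$ a.e. On almost every ray, $V$ and $Vq$ are locally absolutely continuous, and $(Vq)'=qV'$ by \eqref{Vq}. By \eqref{rays}, the part of the ray where $V>0$ is an interval issuing from the origin. The quotient $q=(Vq)/V$ has zero derivative on this interval, so it equals $c$ there. This proves \eqref{obstacle}.

Finally, if $v$ is a probability density with $F(v)<\infty$, then
$$
F(v)-F(V)=E(v-V)+\int q\,(v-V)=E(v-V)+\int(q-c)\,v,
$$
which is positive unless $v=V$.
\end{proof}

It remains to exhibit a profile. For a symmetric positive definite matrix $Q$, let
$$
\Phi(Q)=\int_{S^{N-1}}(\theta\cdot Q\theta)^s\,d\mu(\theta).
$$

\begin{prop}\label{explicit}
There is a unique symmetric positive definite matrix $Q$ such that
\begin{equation}\label{eqQ}
\Phi(Q)\,({\rm Id}-Q)=2s\int_{S^{N-1}}(\theta\cdot Q\theta)^{s-1}\,Q\theta\otimes Q\theta\,d\mu(\theta).
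\end{equation}
The unique profile is
\begin{equation}\label{V}
V(y)=\frac{(\lambda^2-y\cdot Qy)_+^{1+s}}{2(1+s)\,\Gamma(1+2s)\,\Phi(Q)},
\end{equation}
where $\lambda>0$ is determined by $\int V=1$. It satisfies $M_2(V)=(\gamma-2)E(V)$.
\end{prop}

\begin{proof}
The function $\tr Q^{-1}+\log\det Q+2\log\Phi(Q)$ tends to infinity when an eigenvalue of $Q$ tends to $0$ or to $\infty$. So it has a minimum, at which $Q^{-2}=Q^{-1}+2\nabla\Phi/\Phi$. Multiplying by $Q$ on both sides gives \eqref{eqQ}.

Let $Q$ be any solution of \eqref{eqQ}, and put $\kappa=(1+s)\Gamma(1+2s)$. We use the one-dimensional formula
$$
(-\partial_r^2)^s(\rho^2-r^2)_+^{1+s}=\kappa\big(\rho^2-(1+2s)r^2\big)\qquad\mbox{for }|r|<\rho.
$$
It is immediate for $s=1$, and is proved in \cite{D} for $s<1$. Let $P(y)=\lambda^2-y\cdot Qy$ and $a=\theta\cdot Q\theta$. On a line with direction $\theta$ that meets $\{P>0\}$, we can choose the arc length $r$ so that $P=a(\rho^2-r^2)$ and $\theta\cdot Qy=ar$. Therefore,
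$$
(-\partial_\theta^2)^sP_+^{1+s}=\kappa\big(a^sP-2s\,a^{s-1}(\theta\cdot Qy)^2\big)\qquad\mbox{in }\{P>0\}.
$$
We integrate with respect to $\mu$ and use \eqref{eqQ}. This gives $LP_+^{1+s}=\kappa\,\Phi(Q)(\lambda^2-|y|^2)$ in $\{P>0\}$.

Hence, for the function \eqref{V}, $q$ is constant on $\{V>0\}$, and \eqref{profile} holds. Moreover, $V\in H^{1+s}$, because the Bessel function formula for its Fourier transform gives $\hat V(\xi)=O(|\xi|^{-(N+3)/2-s})$. So $V$ is a profile, and it is the only one by Theorem \ref{rigidity}.

It follows that any two solutions of \eqref{eqQ} are proportional. Multiplying \eqref{eqQ} by $Q^{-1}$ and taking traces gives $\tr Q^{-1}=N+2s$, so they are equal. The last statement follows from Lemma \ref{commutator}, by taking $\zeta=Y_R$ in the equation for $V$.
\end{proof}

\section{The rescaled problem}

We now return to the family $u^k$. Theorem \ref{bounds} provides limits, and Theorem \ref{rigidity} will identify them. From here on $V$ denotes the function \eqref{V}.

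\begin{prop}\label{compact}
Every sequence $k_n\to\infty$ has a subsequence along which $u^{k_n}(t)\to U(t)$ narrowly for all $t>0$, and $E_{m_{k_n}}(u^{k_n}(t))\to E(U(t))$ for a.e. $t>0$. The limit $U$ is a solution with symbol $\Psi$ on $(0,\infty)$. For all $t>0$,
\begin{equation}\label{Ubounds}
E(U(t))\le Ct^{2/\gamma-1},\qquad M_2(U(t))\le Ct^{2/\gamma},\qquad\int_t^{2t}D_\Psi(U)\,dt'\le C.
\end{equation}
\end{prop}

\begin{proof}
By regular variation, $f^{-1}(f(k)t)/k\to t^{1/\gamma}$ locally uniformly in $t>0$. By Theorem \ref{bounds} and \eqref{scaling}, $u^k$ satisfies the bounds \eqref{Ubounds}, with symbol $m_k$, on any compact interval once $k$ is large. The constant does not depend on the interval. The bound on $\bar E$ also controls $\iint u^k|w^k|^2$. By {\bf (J1)} and Lemma \ref{symbols}, we may apply Lemma \ref{stability}. Fatou's lemma gives \eqref{Ubounds}.
\end{proof}

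The initial trace of $U$ is a Dirac mass. Instead of a uniqueness theorem for the Cauchy problem, we use the monotonicity of $F$ in self-similar variables (cf. \cite{CT,SV}) and examine $U$ as $t\to0$.

\begin{teo}\label{liouville}
Let $U$ be a solution with symbol $\Psi$ on $(0,\infty)$ that satisfies \eqref{Ubounds}. Then
\begin{equation}\label{U}
U(x,t)=(\gamma t)^{-N/\gamma}\,V\big(x\,(\gamma t)^{-1/\gamma}\big).
\end{equation}
\end{teo}

\begin{proof}
Let $w$ be the vector field associated with $U$. For $\tau\in\R$ and $t=e^{\gamma\tau}/\gamma$, put
$$
v(y,\tau)=e^{N\tau}U(e^\tau y,t),\qquad z(y,\tau)=e^{(\gamma-1)\tau}w(e^\tau y,t).
$$
By \eqref{Ubounds},
\begin{equation}\label{vbounds}
F(v(\tau))+\int_\tau^{\tau+1}D_\Psi(v)\,d\tau'\le C\qquad\mbox{for all }\tau\in\R.
\end{equation}
For a.e. $\tau$ we have $v\in H^{1+s}$, $\int v|z|^2<\infty$, and $\int vz\cdot\zeta=\Lambda(v;\zeta)$ for all Schwartz fields $\zeta$. Taking $\zeta=Y_R$ and using Lemma \ref{commutator}, we obtain
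\begin{equation}\label{virial}
\int v\,y\cdot z=-(\gamma-2)E(v).
\end{equation}
Properties (i) and (iii) give, in the sense of distributions,
$$
\frac d{d\tau}M_2(v)=-2M_2(v)-2\int v\,y\cdot z,\qquad\frac d{d\tau}E(v)\le(\gamma-2)E(v)-\int v|z|^2.
$$
Combining these relations with \eqref{virial}, we find
$$
\frac d{d\tau}F(v)\le-I(\tau),\qquad\mbox{where }I(\tau)=\int v\,|z+y|^2.
$$
So $F(v)$ is nonincreasing outside a null set, and $\int_\R I\,d\tau<\infty$. By \eqref{vbounds}, there are times $\tau_n\to-\infty$, outside all the exceptional sets, at which $I(\tau_n)\to0$ and $v_n=v(\tau_n)$ is bounded in $H^{1+s}$.

Along a subsequence, $v_n\to v_*$ narrowly and weakly in $H^{1+s}$. The Fourier transforms converge locally uniformly, so $v_n\to v_*$ strongly in $H^1$. Also, $Lv_n\rightharpoonup Lv_*$ in $L^2$. Hence, for every Schwartz field $\zeta$,
$$
\Lambda(v_*;\zeta)+\int v_*\,y\cdot\zeta=\lim_{n\to\infty}\int v_n\,\big(z(\tau_n)+y\big)\cdot\zeta=0.
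$$
Thus $v_*$ is a profile, and $v_*=V$. In particular $E(v_n)\to E(V)$. By \eqref{virial},
$$
|M_2(v_n)-(\gamma-2)E(v_n)|\le\big(M_2(v_n)\,I(\tau_n)\big)^{1/2}\to0.
$$
It follows that $M_2(v_n)\to(\gamma-2)E(V)=M_2(V)$, and so $F(v_n)\to F(V)$.

By monotonicity, $F(v(\tau))\le F(V)$ for a.e. $\tau\in\R$. Since $V$ is the only minimizer of $F$, we get $v(\tau)=V$ for a.e. $\tau$. By continuity, this holds for all $\tau$.
\end{proof}

\section{Main results}

We can now describe the solutions of \eqref{problem} for large times. The mass $M>0$ is again arbitrary. We first give the general statement, and then its form for the kernels in the examples.

\begin{teo}\label{main}
Let $J$ be an even probability density that satisfies {\bf (J1)} and {\bf (J2)}. Let $0\le u_0\in L^2(\R^N)$ have mass $M>0$ and finite second moment, and let $u$ be any weak solution of \eqref{problem}. Let $\ell=\ell(t)$ be given by \eqref{ell} and $V$ by \eqref{V}. Then, for $1\le r\le2$,
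\begin{equation}\label{conv}
\ell^{N(1-1/r)}\big\|u(\cdot,t)-M\ell^{-N}V(\cdot/\ell)\big\|_{L^r(\R^N)}\to0\qquad\mbox{as }t\to\infty.
\end{equation}
Moreover,
\begin{equation}\label{moments}
\frac1{\ell^2}\int|x|^2u(x,t)\,dx\to M\int|y|^2V\,dy,\qquad\frac{t}{\ell^2}\,E_m(u(t))\to\frac M\gamma\,E_\Psi(V).
\end{equation}
\end{teo}

\begin{proof}
We may assume that $M=1$. Put $t_*=1/\gamma$. For $k=\ell(t)$ we have $u^k(y,t_*)=\ell^Nu(\ell y,t)$. So we must show that $u^k(t_*)\to V$ in $L^1\cap L^2$, with convergence of energies and second moments. It suffices to do this along a subsequence of any given sequence. By Proposition \ref{compact} and Theorem \ref{liouville}, we may assume that $u^k$ converges, in the sense of that proposition, to the function \eqref{U}. Note that $U(t_*)=V$.

The Fourier transforms of $u^k(t_*)$ converge locally uniformly to $\hat V$. By Lemma \ref{symbols} and the energy bound,
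$$
\limsup_{k\to\infty}\int_{|\xi|>R}|\hat u^k(\xi,t_*)|^2\,d\xi\le CR^{-2s}.
$$
This gives convergence in $L^2$. Since the masses are equal and $V$ has compact support,
$$
\|u^k(t_*)-V\|_1=2\int(V-u^k(t_*))^+\le C\|u^k(t_*)-V\|_2\to0.
$$
Now \eqref{conv} follows by interpolation.

For a.e. $t<t_*$ we have $E_{m_k}(u^k(t_*))\le E_{m_k}(u^k(t))\to E(U(t))$. We let $t\uparrow t_*$, and use Fatou's lemma for the reverse inequality. This gives $E_{m_k}(u^k(t_*))\to E(V)$, which by \eqref{scaling} is the second limit in \eqref{moments}.

Finally, take $0<t_0<t_1<\dots<t_n=t_*$, with $t_0,\dots,t_{n-1}$ outside the exceptional sets. By \eqref{W2} and the energy inequality,
$$
\limsup_{k\to\infty}M_2(u^k(t_*))^{1/2}\le Ct_0^{1/\gamma}+\sum_{i=0}^{n-1}\Big((t_{i+1}-t_i)\big(E(U(t_i))-E(U(t_{i+1}))\big)\Big)^{1/2}.
$$
Let $\sigma(t)=(\gamma t)^{1/\gamma}$. Then $E(U)=\sigma^{2-\gamma}E(V)$, and Proposition \ref{explicit} gives $-\frac d{dt}E(U)=M_2(V)\,(\sigma')^2$. As the partition is refined, the sum tends to $M_2(V)^{1/2}(1-\sigma(t_0))$. Letting $t_0\to0$, we obtain $\limsup M_2(u^k(t_*))\le M_2(V)$. Lower semicontinuity completes the proof.
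\end{proof}

For kernels of finite variance no further hypothesis is needed, and only the covariance of $J$ is seen in the limit.

\begin{teo}
Let $J$ be any even probability density with finite second moment, and let $A=\frac12\int x\otimes x\,J\,dx$. Let $u$ be as in Theorem \ref{main}. Then \eqref{conv} and \eqref{moments} hold with
$$
\ell(t)=\big((N+4)Mt\big)^{1/(N+4)},\qquad V(y)=\frac{(\lambda^2-y\cdot Qy)_+^2}{8\tr(AQ)},
$$
where $Q$ is the positive definite solution of $\tr(AQ)({\rm Id}-Q)=2QAQ$. If $A=\mathfrak a\,{\rm Id}$, then $V$ is the Smyth--Hill profile
$$
V(y)=\frac{(R^2-|y|^2)_+^2}{8(N+2)\,\mathfrak a},\qquad\int V=1.
$$
\end{teo}

\begin{proof}
By dominated convergence, $k^2m(\xi/k)\to\xi\cdot A\xi$ locally uniformly. The matrix $A$ is positive definite because $J$ is a density. So {\bf (J1)} and {\bf (J2)} hold with $s=1$, where $\mu$ is the image of $\frac12|x|^2J\,dx$ under $x\mapsto x/|x|$. In this case $\Phi(Q)=\tr(AQ)$. If $A=\mathfrak a\,{\rm Id}$, then $Q=\frac N{N+2}{\rm Id}$.
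\end{proof}

Heavier tails make the solution spread faster.

\begin{teo}
Let $J$ be an even probability density such that $|x|^{N+2s}J(x)-g(x/|x|)\to0$ as $|x|\to\infty$. Here $0<s\le1$, and $g\ge0$ is bounded and has positive integral. Let $u$ be as in Theorem \ref{main}. Then \eqref{conv} and \eqref{moments} hold with
$$
\ell(t)=\big((N+2+2s)Mt\big)^{1/(N+2+2s)}\quad\mbox{if }s<1,\qquad\ell(t)=(Mt\log t)^{1/(N+4)}\quad\mbox{if }s=1.
$$
The profile is \eqref{V}, with $\mu$ as in {\bf Ex. 2} and {\bf Ex. 3} respectively.
\end{teo}

\begin{proof}
Let $s<1$. A fixed ball in $x$ contributes $O(k^{2s-2})$ to $k^{2s}m(\xi/k)$. Outside a large ball we substitute $x=ky$ and use dominated convergence. This gives
$$
k^{2s}m(\xi/k)\to\int\big(1-\cos(y\cdot\xi)\big)\frac{g(y/|y|)}{|y|^{N+2s}}\,dy.
$$
If $s=1$, then
$$
k^2m(\xi/k)=\frac12\int_{|x|<k}(x\cdot\xi)^2J\,dx+O(1)=\frac{\log k}2\int_{S^{N-1}}(\theta\cdot\xi)^2g\,d\theta+o(\log k).
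$$
Both limits are locally uniform in $\xi$, and $\mu$ has a bounded density. So Theorem \ref{main} applies. Its conclusions do not change if $\ell$ is replaced by an equivalent function.
\end{proof}

\begin{rem}
By \eqref{eqQ} and the uniqueness of $Q$, the limiting ellipsoid is a ball if and only if $\int\theta\otimes\theta\,d\mu$ is a multiple of the identity. For instance, if $J$ has the symmetries of a cube, every solution is asymptotically radial, although for $s<1$ the operator $L$ need not be invariant under rotations.
\end{rem}

\end{document}
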